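\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathsf{L}}
\renewcommand{\o}{\otimes}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
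\newcommand{\pH}{{}^pH}
\newcommand{\pD}{{}^pD}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Serre}{\mathsf{e}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{The Betti numbers of the Gromov--Witten varieties of $\P^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a recursion for the Betti and Hodge numbers of the space of
  genus $0$ stable maps to projective space which meet given
  subvarieties in general position. The main step is a square-root
  cancellation theorem for the evaluation map.
\end{abstract}

\maketitle

Let $P=\P^r$ be a complex projective space of dimension $r\ge2$. Let
$\Mbar_{0,n}(r,d)$ be the coarse moduli space of $n$-pointed stable
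maps to $P$ of genus $0$ and degree $d$, and let $\CM_{0,n}(r,d)$ be
the locus of maps with nonsingular domain. Take connected nonsingular
projective varieties $Y_1,\dots,Y_n$ with finite morphisms to $P$, for
example linear subspaces, and move them by general automorphisms $g_i$
of $P$. The fibre product
\begin{equation*}
  \Zbar_d(Y_1,\dots,Y_n) = \Mbar_{0,n}(r,d) \times_{P^n}
  (g_1Y_1\times\dots\times g_nY_n)
\end{equation*}
is called a Gromov--Witten variety. It is projective, and by Kleiman's
theorem it has quotient singularities and pure dimension
\begin{equation*}
  D = (r+1)d+r-3+n+\sum_{i=1}^n(\dim Y_i-r) .
\end{equation*}
We write $Z_d(Y_1,\dots,Y_n)$ for the part lying over
$\CM_{0,n}(r,d)$.

The Betti numbers of $\Zbar_d$ are known in the two extreme cases. If
every $Y_i$ equals $P$, they were calculated by Getzler and
Pandharipande \cite{GP}. If $D=0$, the only Betti number is a
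Gromov--Witten invariant, calculated by Kontsevich and Manin
\cite{KM}. Between the extremes lie the families of curves with which
enumerative geometry works. They are in general not rational: the
rational plane curves of degrees $3$, $4$ and $5$ through $3d-2$
points are parametrized by curves of genus $3$, $725$ and $166545$
\cite{Pa}. Nor is their cohomology of low degree inherited from
$\Mbar_{0,n}(r,d)$. We will see that $H^3(\Zbar_d)$ can be nonzero for
arbitrarily large $D$.

Our main result, Theorem \ref{main}, is \emph{an explicit recursion
  for the Betti numbers of $\Zbar_d(Y_1,\dots,Y_n)$, for all $r\ge2$,
  $d$, $n$ and $Y_i$}. The same recursion gives the Hodge numbers. For
these it also takes as input the $\chi_y$-genera, which are
characteristic numbers given by the Riemann--Roch theorem.

We work with the Serre characteristic in its numerical form,
\begin{equation*}
  \Serre(X) = \sum_{i,p,q} (-1)^i h^{p,q}\bigl(H^i_c(X)\bigr)\,u^pv^q ,
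  \qquad \L=\Serre(\A^1)=uv .
\end{equation*}
The weight of a rational function of $u$ and $v$ is its total degree,
and $f\equiv_wf'$ means that $f-f'$ has weight at most $w$. By
Poincar\'e duality, $\Serre(\Zbar_d)$ is determined by its terms of
weight greater than $D$ and by its value at $v=1$. We must therefore
find $\Serre(Z_d)$ up to weight $D$. This corresponds to counting
points over a finite field with an error of the order of the square
root of the main term.

Theorem \ref{open} is such an estimate. For $n$ general points in
$\P^2$ or $\P^3$ and $d>0$, it says that the general fibre of the
evaluation map behaves like the average fibre:
\begin{equation} \label{points}
  \Serre(Z_d) \equiv_D \frac{\Serre(\CM_{0,n}(r,d))}{\Serre(P)^n} .
\end{equation}
The case $D=0$ shows that the error cannot be reduced. In general
there is a second main term, which is an integral over the dual
projective space. For the proof, Lagrange interpolation expresses the
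fibres of the evaluation map through the Fourier transform of the
variety of Cauchy matrices, evaluated at matrices of rank at most
$r+1$. The usual estimates give too little on so thin a set of
frequencies. We prove a restriction theorem for the Fourier transform
(Proposition \ref{restriction}) which gives the optimal bound there.

It remains to deal with the boundary, whose strata are fibre products
over $P$. In \cite{GP}, the maps to $P$ are locally trivial, and the
Serre characteristics simply multiply. The incidence conditions
destroy this homogeneity. We show instead that the pairing
$\Serre(X\times_PgX')$ on varieties over $P$ has finite rank, equal to
$2r+1$ (Theorem \ref{diagonal}). This result takes the place of the
K\"unneth decomposition of the diagonal in Gromov--Witten theory.

In the appendix, we obtain closed formulas for $b_2$ and $b_3$ in the
case of plane curves.

\subsection*{Related work}

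Without incidence conditions, sums over trees for spaces of stable
maps appear in \cite{Manin, GP}; see \cite{Song} for recent work in
genus $1$. The name Gromov--Witten variety is taken from \cite{BM},
where the three-pointed case is studied for Grassmannians. Plane
curves with $D=1$ are treated by adjunction in \cite{Pa}. Holomorphic
Euler characteristics on Gromov--Witten varieties are the subject of
quantum $K$-theory \cite{GT}, but these do not separate the
cohomological degrees. We know of no earlier calculation of the
individual Betti numbers in general.

The plan of combining the terms of high weight with duality and
Riemann--Roch is that of Danilov and Khovanskii for hypersurfaces in
tori \cite{DK}. The Fourier transform we use is the homogeneous one of
\cite{Brylinski, Laumon}, and estimates at general frequencies go back
to \cite{KL}. The join construction in Lemma \ref{mixing} is Deligne's
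(see \cite{FL}). The symmetry between the degrees $d$ and $n-2-d$ in
Section \ref{sec:open} is a form of Gale duality \cite{EP}. Section
\ref{sec:euler} applies the reconstruction method of \cite{LP}.

\section{Weights in the Grothendieck group of mixed Hodge modules}

For a variety $X$, let $K(X)$ be the Grothendieck group of mixed Hodge
modules on $X$ \cite{Saito2}, tensored over $\Z[\L^{\pm1}]$ with
$\Q(\L)$. It is a commutative ring with unit $[\Q_X]$. We treat its
elements as functions: inverse image is written as substitution, and
$f_!$ as integration along the fibres. Base change and the projection
formula justify the usual manipulations of integrals. A variety
$f:Y\to X$ defines an element $[f_!\Q_Y]$ of $K(X)$, also denoted by
$Y$, and cut-and-paste identities between varieties over $X$ hold in
$K(X)$. We write $[X]=\int_X1$. The Serre characteristic is a
homomorphism from $K(\mathrm{pt})$ to $\Q(u,v)$.

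\begin{definition}
  We write $\wt A\le w$ if $A\in K(X)$ is a sum of terms $c(\L)[M]$,
  where $M$ is a pure Hodge module of weight at most $w-2\deg c$.
\end{definition}

If a complex $\CK$ has weights $\le w$ and lies in $\pD^{\le c}$, then
$\wt[\CK]\le w+c$. Weights add under external products. If the fibres
of $f$ have dimension at most $c$, then $f^*$ and $f_!$ preserve
complexes of weights $\le w$ and send $\pD^{\le0}$ to $\pD^{\le c}$
\cite[4.2.4]{BBD}. Hence
\begin{equation} \label{trivial}
  \wt f^*A \le \wt A+c , \qquad \wt f_!A \le \wt A+c .
\end{equation}
In particular, $\wt Y\le\dim Y$ if $Y\to X$ is quasi-finite.

Write $P=\P(E)$, where $E=\C^{r+1}$, and let $G=\GL(E)$.

\begin{lemma} \label{mixing}
  Let $X$ be nonsingular, and let $A\in K(X\times P)$ and $B\in K(P)$
  satisfy $\wt A\le a$ and $\wt B\le b$. For general $g\in G$, we have
  in $K(X)$
  \begin{equation*}
    \wt \Bigl( \int_P A\cdot gB - \frac{1}{[P]} \int_PA \int_PB \Bigr)
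    \le a+b-r .
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $M$ be a pure module of weight $w$ on $X\times\P^N$, and let $p$
  be the projection to $X$. For a general hyperplane $H$, the
  inclusion $i$ of $X\times H$ is non-characteristic for $M$. Thus
  $M_H=i^*M[-1]$ is a pure module of weight $w-1$, and
  $i^!M=M_H(-1)[-1]$. The complement of $X\times H$ is affine over
  $X$, so Artin's vanishing theorem gives
  \begin{equation*}
    \pH^{j-1}(p_*M_H)(-1) \cong \pH^j(p_*M) , \qquad j\ge2 .
  \end{equation*}
  For every $j$, both sides are pure of weight $w+j$. Therefore
  $\int_HM-\L^{-1}\int_{\P^N}M$ has weight at most $w-1$. By
  induction, if $\Lambda\subset\P^N$ is a general linear subspace of
  codimension $c$,
  \begin{equation*}
    \wt \Bigl( \int_\Lambda M - \L^{-c}\int_{\P^N}M \Bigr) \le w-c .
  \end{equation*}

  An open subset of $\P(E\oplus E)$ is a $\Gm$-bundle over $P\times
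  P$. Pull back $A\boxtimes B$ to it and extend by zero, obtaining a
  class of weight at most $a+b+1$. A general linear subspace of
  codimension $r+1$ is the graph of a general element of $G$. This
  proves the lemma with $(\L-1)\L^{-r-1}$ in place of $[P]^{-1}$. The
  two factors differ by a term of weight $-4r-2$, and
  $\int_PA\int_PB$ has weight at most $a+b+2r$.
\end{proof}

For $A\in K(P^n)$ and $B_i\in K(P)$, the Serre characteristic of $\int
A\prod_ig_iB_i$ is a constructible function on $G^n$. We always take
its generic value. We say that $B$ has \emph{mean zero} if
$\int_PB=0$.

\begin{corollary} \label{meanzero}
  If $\wt A\le a$, and $B_i$ has mean zero and $\wt B_i\le b_i$, then
  \begin{equation*}
    \Serre \int_{P^n} A(x_1,\dots,x_n) \prod_i (g_iB_i)(x_i)
  \end{equation*}
  has weight at most $a+\sum_i(b_i-r)$.
\end{corollary}
\begin{proof}
  Apply Lemma \ref{mixing} to one variable at a time. This gives the
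  bound on a Zariski dense subset of $G^n$, and hence for the generic
  value.
\end{proof}

\section{General intersections in projective space}

For $A_1,\dots,A_n\in K(P)$, put
\begin{equation*}
  (A_1,\dots,A_n) = \Serre \int_P g_1A_1\cdots g_nA_n .
\end{equation*}
Let $\TT_0,\dots,\TT_{2r}$ be the following varieties over $P$: a
linear subspace $\P^m$ for each $0\le m\le r$, and the double cover
$Q^m\to\P^m$ branched along a nonsingular quadric for each $1\le m\le
r$.

Let $h\in H^2(P)$ be the hyperplane class. For a nonsingular
projective variety $f:Y\to P$ and a class $\gamma\in H^*(P,\Q)$, put
\begin{equation} \label{gamma}
  \gamma(Y) = \frac{f_*c(\CT_Y)}{(1+h)^{r+1}} , \qquad
  \chi(\gamma) = \deg\bigl( (1+h)^{r+1}\gamma \bigr) .
\end{equation}
The Euler characteristic of $Y\times_PgY'$ is then
$\chi(\gamma(Y)\gamma(Y'))$.

\begin{theorem} \label{diagonal}
  The matrix $\eta_{ab}=(\TT_a,\TT_b)$ is invertible, and remains so
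  on setting $u=v$. If $\eta^{ab}$ is its inverse, then for all
  $A,B\in K(P)$,
  \begin{equation*}
    (A,B) = \sum_{a,b=0}^{2r} (A,\TT_a)\,\eta^{ab}\,(\TT_b,B) .
  \end{equation*}
\end{theorem}
\begin{proof}
  Put $u=ts$, $v=t/s$, $\tau=t+t^{-1}$ and $\sigma=s+s^{-1}$. If $M$
  is a pure module of weight $w$ on $P$, the hard Lefschetz theorem
  gives
  \begin{equation*}
    \Serre\int_PM = t^w\,p_M(\tau) ,
  \end{equation*}
  where $p_M(x)$ is a polynomial of degree at most $r$ over
  $\Z[s^{\pm1}]$. Likewise $\Serre(P)=t^rU(\tau)$, where $U$ is monic
  of degree $r$.

  Let $M'$ be a second pure module, of weight $w'$. For general $g$,
  the diagonal is non-characteristic for $M\boxtimes gM'$, by
  Kleiman's theorem applied to Whitney stratifications. Thus $(M\o
  gM')[-r]$ is a pure module of weight $w+w'-r$, and
  $(M,M')=t^{w+w'-r}p(\tau)$ for a polynomial $p$. By Lemma
  \ref{mixing}, $p-p_Mp_{M'}/U$ is bounded at infinity. Hence $p$
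  differs by a constant from the quotient $q_{M,M'}$ in the division
  of $p_Mp_{M'}$ by $U$.

  We find the constant by setting $t=s$, that is, $v=1$ and $u=y$,
  where $y=s^2$. For nonsingular $X$, put
  $\lambda(X)=\sum_p(-y)^p[\Omega^p_X]$. Let $\DR(M)$ be the motivic
  Chern class of $M$: the coefficient of $y^p$ is the class of
  $\gr_F^p$ of its de Rham complex. This class commutes with external
  products and proper direct images \cite{Schurmann}. Under a
  non-characteristic restriction, the Hodge filtration is pulled back
  and the higher Tor sheaves of $\gr_FM$ vanish
  \cite[\S3.5]{Saito1}, \cite{Schnell}. So $\DR(M)/\lambda(X)$
  commutes with such restrictions. It follows that
  \begin{equation} \label{pairing}
    (M,M') = t^{w+w'-r} \bigl( q_{M,M'}(\tau)-q_{M,M'}(\sigma) \bigr)
    + (t/s)^{w+w'-r} \,
    \chi\Bigl( P , \frac{\DR(M)\DR(M')}{\lambda(P)} \Bigr) .
  \end{equation}

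  Over the field $\Q(s,t)$, let $V_1$ be the space of polynomials of
  degree at most $r$ modulo constants, and let $V_2$ be the
  Grothendieck group of coherent sheaves on $P$. The assignment
  \begin{equation*}
    M \mapsto \bigl( t^wp_M , (t/s)^w\DR(M) \bigr)
  \end{equation*}
  extends to a $\Q(\L)$-linear map $K(P)\to V_1\oplus V_2$. By
  \eqref{pairing}, our pairing is pulled back from the orthogonal sum
  of a form on $V_1$ and a form on $V_2$. The second form is
  nondegenerate. So is the first, since its value on $x^i$ and $x^j$
  is $0$ for $i+j\le r$, and $t^{-r}(\tau-\sigma)$ for $i+j=r+1$.

  It remains to see that the $\TT_a$ map to a basis of $V_1\oplus
  V_2$. The varieties $\P^m$ and $Q^m$ have the same image in $V_1$,
  of degree $m$. Modulo sheaves of smaller support, their motivic
  Chern classes are $(1-y)^m[\mathcal{O}_{\P^m}]$ and twice this
  class. Thus $\P^0$ and the differences $Q^m-\P^m$ map to a basis of
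  $0\oplus V_2$, while $\P^1,\dots,\P^r$ project to a basis of $V_1$.

  When $u=v$, that is, $s=1$, the same argument applies to the matrix
  $\eta$, with $V_2$ replaced by $H^*(P)$ and $\DR(\TT_a)$ by
  $\gamma(\TT_a)$.
\end{proof}

The theorem gives
\begin{equation*}
  (A_1,\dots,A_n) = \sum_{a,b} (A_1,A_2,\TT_a) \, \eta^{ab} \,
  (\TT_b,A_3,\dots,A_n) ,
\end{equation*}
and allows us to replace each $A_i$ by
$\sum(A_i,\TT_a)\eta^{ab}\TT_b$. Thus $(A_1,\dots,A_n)$ is determined
by the $(A_i,\TT_a)$ and the $(\TT_a,\TT_b,\TT_c)$. The latter are the
Serre characteristics of nonsingular complete intersections of at most
three quadrics.

\section{The Fourier transform and Cauchy matrices}

Let $\eps\in K(\A^1)$ be the class equal to $\L-1$ at the origin and
to $-1$ elsewhere. It is invariant under scaling, and plays the role
of the sum of the nontrivial additive characters of a finite field.
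Separating the cases in which $a$ or $b$ vanishes, we see that
\begin{equation} \label{mult}
  \eps(a)\,\eps(b) = \int_{c\in\Gm} \eps(a+cb) .
\end{equation}
Let $P^\vee=\P(E^*)$. The Fourier transform of $A\in K(P)$ is
\begin{equation*}
  \widehat A(\xi) = \int_{x\in P} A(x)\,\eps(\xi x) \in K(P^\vee) .
\end{equation*}
We extend $A$ to a homogeneous class on $E$ by setting $A(0)=0$. By
adding up linear subspaces, we find that
$\int_{P^\vee}\eps(\xi x)=-1$ for $x\in P$, and that
$\int_{P^\vee}\eps(\xi x)\eps(\xi x')$ equals $\L^{r+1}+1-\L$ if
$x'\in E$ spans the line $x$, and $1-\L$ otherwise. Hence, if $B$ has
mean zero, so does $\widehat B$, and
\begin{equation} \label{inversion}
  B(x') = \L^{-r-1} \int_{\xi\in P^\vee} \widehat B(\xi)\,\eps(\xi x') ,
  \qquad x'\in E .
\end{equation}

Let $\TT^\vee_b$ be the analogue of $\TT_b$ over $P^\vee$. Then
\begin{equation*}
  (\widehat A,\TT_b^\vee) = (A,\widehat{\TT^\vee_b}) , \qquad
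  (\TT_a,\widehat{\TT^\vee_b}) = \L\Serre(H_{ab}) -
  \Serre(\TT_a\times\TT_b^\vee) ,
\end{equation*}
where $H_{ab}\subset\TT_a\times\TT_b^\vee$ is the incidence divisor
for a general position. It is nonsingular and ample, so its Hodge
numbers are given by the theorems of Lefschetz and Hirzebruch. By
Theorem \ref{diagonal}, $(\widehat A_1,\dots,\widehat A_n)$ is
therefore also determined by the $(A_i,\TT_a)$.

We now come to the restriction theorem. Let $V$ be a vector space, and
let $\phi:S\to\P(V)$ be a morphism from a nonsingular variety of
dimension $a$. For $s\in S$, let $\CN_s\subset V^*$ be the space of
linear forms $m$ for which $m\phi$ vanishes to second order at $s$. We
do not assume that $S$ is complete.

\begin{proposition} \label{restriction}
  Let $C\subset V^*$ be a closed cone such that $\dim(\CN_s\cap C)\le
  b$ for all $s\in S$.
  \begin{enumerate}
  \item For $B\in K(\P C)$, the class $\int_{m\in\P
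      C}B(m)\,\eps(m\phi(s))$ on $S$ has weight at most $\wt B+a+b+1$.
  \item The class $\int_{s\in S}\eps(m\phi(s))$ on $\P C$ has weight
    at most $2a+b+1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $H\subset\P(V)\times\P(V^*)$ be the incidence divisor, let $j$
  be the inclusion of its complement, and put $\CE=j_*\Q[-1]$. The
  triangle
  \begin{equation*}
    \Q[-1] \longrightarrow \CE \longrightarrow \Q_H(-1)[-2]
  \end{equation*}
  shows that $\CE$ has class $\eps$ and weights $\le0$. We use the
  same letter for its inverse images. For a perverse sheaf $B$ on $\P
  C$, let $\CG$ be the direct image of $\CE\o B$ under $S\times\P C\to
  S$. We claim that
  \begin{equation} \label{amplitude}
    \CG \in \pD^{\le a+b+1} .
  \end{equation}

  The claim is local on $S$. Near $s_0\in S$, lift $\phi$ to $V$.
  Choose $e_1,\dots,e_b\in V$ such that no nonzero element of
  $\CN_{s_0}\cap C$ vanishes on all of them, and put
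  \begin{equation*}
    \phi'(s,t) = \phi(s)+t_1e_1+\dots+t_be_b .
  \end{equation*}
  For no $m\in\P C$ does $m\phi'$ vanish to second order at $(s_0,0)$.
  Since $\P C$ is complete, the same holds on a neighbourhood
  $S'\subset S\times\A^b$ of this point, on which we may assume
  $\phi'\ne0$. Along the incidence divisor in $S'\times\P C$, the
  function $m\phi'$ is then locally one of a system of fibre
  coordinates over $\P C$. By the K\"unneth formula,
  \begin{equation*}
    \CE\o B \cong j'_*j'^*(\Q_{S'}\boxtimes B)[-1] ,
  \end{equation*}
  where $j'$ is the inclusion of the complement of this divisor. The
  complement is affine over $S'$, and $(\Q_{S'}\boxtimes B)[a+b]$ is
  perverse. By Artin's theorem, the direct image of $\CE\o B$ on $S'$
  lies in $\pD^{\le a+b+1}$. Its restriction to $t=0$ is $\CG$, by
  proper base change, and restriction is right $t$-exact. This proves
  \eqref{amplitude}, and with it (1).

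  Let $\CK$ be the direct image with compact supports of $\CE$ under
  $S\times\P C\to\P C$. It has weights $\le0$. By \eqref{amplitude},
  \begin{equation*}
    \Hom(\CK,\mathbb{D}B[-i])^* = H^i(\P C,\CK\o B) = H^i_c(S,\CG) = 0
    \quad\text{for } i>2a+b+1 .
  \end{equation*}
  Taking $\mathbb{D}B$ to be the highest nonzero perverse cohomology
  sheaf of $\CK$, we conclude that $\CK\in\pD^{\le2a+b+1}$. This
  proves (2).
\end{proof}

With $S=P^\vee$, $C=E$ and $b=0$, part (1) gives
\begin{equation} \label{Fourier}
  \wt\widehat B\le\wt B+r+1 .
\end{equation}

We apply part (2) to Cauchy matrices. Let $n=k+l\ge3$, with $k,l\ge1$.
Rows are indexed by $1\le i\le k$ and columns by $k<j\le n$. Represent
the marked points of $z\in\CM_{0,n}$ by vectors
$w_1,\dots,w_n\in\C^2$ depending algebraically on $z$, and put
$[ij]=\det(w_i,w_j)$. Let
\begin{equation*}
  S = \CM_{0,n}\times(\Gm^k/\Gm)\times(\Gm^l/\Gm) , \qquad
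  \phi(z,\lambda,\mu) = \bigl( \lambda_i\mu_j/[ij] \bigr)_{i,j} .
\end{equation*}
Thus $\dim S=2n-5$. Define a class on the space of $k\times l$
matrices by
\begin{equation*}
  \Theta(m) = \int_S \eps\Bigl( \sum_{i,j}
  \frac{m_{ij}\lambda_i\mu_j}{[ij]} \Bigr) .
\end{equation*}

\begin{lemma} \label{rank2}
  For every $s\in S$, the space $\CN_s$ contains no matrix of rank $1$
  or $2$.
\end{lemma}
\begin{proof}
  Let $m\in\CN_s$, and choose an affine coordinate in which the marked
  points $z_1,\dots,z_n$ are finite. Then $\sum
  m_{ij}\lambda_i\mu_j/(z_i-z_j)$, as a function of the $2n$ variables
  $z,\lambda,\mu$, has a critical point lying over $s$. Rescaling the
  rows and columns of $m$, we may assume that $\lambda_i=\mu_j=1$
  there. Thus all row and column sums of the matrices
  $m_{ij}/(z_i-z_j)$ and $m_{ij}/(z_i-z_j)^2$ vanish. Put
  \begin{equation*}
    R(x,x') = \sum_{i,j} \frac{m_{ij}}{(x-z_i)(x'-z_j)} .
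  \end{equation*}
  All residues of $R(x,x)$ vanish, so $R(x,x)=0$, and
  $\partial_xR=-\partial_{x'}R$ on the diagonal. The left side is
  regular at each $z_j$ and the right side at each $z_i$, since they
  have at most simple poles there, with zero residue. Both sides
  vanish at infinity, so they are zero.

  If $m$ has rank $2$, write $R=f_1(x)h_1(x')+f_2(x)h_2(x')$, with
  $f_1$ and $f_2$ linearly independent. We have shown that
  $f_1h_1+f_2h_2=0$ and $f_1'h_1+f_2'h_2=0$. The Wronskian of $f_1$
  and $f_2$ is nonzero, so $h_1=h_2=0$, a contradiction. Rank $1$ is
  already excluded by $R(x,x)=0$.
\end{proof}

\begin{theorem} \label{sieve}
  Let $2\le\rho\le\min(k,l)$, and let $\Sigma_\rho$ be the
  projectivized variety of matrices of rank $\rho$. Then
  $\wt\Theta|_{\Sigma_\rho}\le\dim\Sigma_\rho+2n-4$.
\end{theorem}
\begin{proof}
  Let $C_\rho$ be the cone of matrices of rank at most $\rho$, of
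  dimension $\rho(n-\rho)$. We use a theorem of Bruns \cite{Bruns}: if
  the $(\rho+1)$-minors of a $k\times l$ matrix over a Noetherian ring
  vanish, and its $\rho$-minors generate a proper ideal, then this
  ideal has height at most $k+l-2\rho+1$. Applied to each irreducible
  component of the cone $\CN_s\cap C_\rho$, it gives
  \begin{equation*}
    \dim(\CN_s\cap C_\rho) - \dim(\CN_s\cap C_{\rho-1}) \le n-2\rho+1
    = \dim C_\rho-\dim C_{\rho-1} .
  \end{equation*}
  By Lemma \ref{rank2}, $\CN_s\cap C_2=0$. Hence Proposition
  \ref{restriction} applies to $C_\rho$, with $a=2n-5$ and $b=\dim
  C_\rho-(2n-4)$.
\end{proof}

\begin{lemma} \label{rank1}
  On the matrices of rank at most $1$ with $\alpha$ nonzero rows and
  $\beta$ nonzero columns, $\Theta$ is a constant in $\Q(\L)$, of
  weight at most $4n-8-\alpha-\beta$.
\end{lemma}
\begin{proof}
  The integral of $\eps$ composed with a bilinear form of maximal rank
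  on $\C^a\times\C^b$ is $(\L-1)\L^{\max(a,b)}$. All minors of a
  Cauchy matrix are nonzero. Inclusion and exclusion over the
  coordinate subspaces therefore gives
  \begin{equation*}
    \Theta = [\CM_{0,n}]\,(\L-1)^{n-1-\alpha-\beta}
    \sum_{a,b} (-1)^{\alpha+\beta-a-b} \binom{\alpha}{a}
    \binom{\beta}{b} \L^{\max(a,b)} .
  \end{equation*}
  If $1\le\alpha\le\beta$, the terms with a fixed $b\ge\alpha$ cancel.
  So in all cases the sum has degree at most $\min(\alpha,\beta)$, and
  $\Theta$ has degree at most $2n-4-\max(\alpha,\beta)$ in $\L$.
\end{proof}

\section{The open stratum} \label{sec:open}

Let $\Map_d$ be the variety of maps $\P^1\to P$ of degree $d$, and let
$\FF(\P^1,n)$ be the configuration space of $n$ distinct points. For
$A_i\in K(P)$ and all $n,d\ge0$, put
\begin{equation*}
  \la A_1,\dots,A_n\ra^\circ_d = \frac{1}{\L^3-\L} \Serre
  \int_{\Map_d\times\FF(\P^1,n)} \prod_i (g_iA_i)(f(z_i)) .
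\end{equation*}
If a connected group $H$ acts on $X$ with finite stabilizers and
quotient $X/H$, then $\Serre(X)=\Serre(H)\Serre(X/H)$
\cite[Theorem~5.4]{GP}. Thus, if $d>0$ or $n\ge3$,
\begin{equation*}
  \la Y_1,\dots,Y_n\ra_d^\circ=\Serre(Z_d(Y_1,\dots,Y_n)) .
\end{equation*}
For $n=0$ and $d>0$, the bracket equals
$\L^{(d-1)(r+1)}\Serre(\P^r)\Serre(\P^{r-1})/(\L+1)$ by \cite{GP}. Put
\begin{equation*}
  \nu_n = \frac{(\L+1)\L\cdots(\L+2-n)}{\L^3-\L} , \qquad
  \zeta_n(q) = \sum_{j\ge0}\zeta_{n,j}\,q^j = \frac{(1-q)^{n-1}}{1-\L q} ,
\end{equation*}
with $\zeta_{n,j}=0$ for $j<0$. For $n\ge3$, we have
$\nu_n=\Serre(\CM_{0,n})$. Define $c_{n,d}\in\Z[\L^{\pm1}]$ by
\begin{equation*}
  \sum_{d\ge0} c_{n,d}\,q^d = \frac{1}{\zeta_n(q)} \sum_{j=0}^{n-2}
  \L^{-(r+1)(n-1-j)} \zeta_{n,n-2-j}\,q^j .
\end{equation*}
The following is the main geometric result of the paper.

\begin{theorem} \label{open}
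  Let $n\ge3$ and $d\ge1$. Let $B_1,\dots,B_n\in K(P)$ have mean zero,
  with $\wt B_i\le b_i$, and put $D=(r+1)d+r-3+n+\sum_i(b_i-r)$. Then
  \begin{equation*}
    \la B_1,\dots,B_n\ra^\circ_d \equiv_D \nu_n\,c_{n,d}\,
    (\widehat B_1,\dots,\widehat B_n) .
  \end{equation*}
\end{theorem}

In the proof, we suppress the $g_i$ and write $B$ for $B_1,\dots,B_n$.
Define $\la B\ra'_d$ in the same way as $\la B\ra^\circ_d$, but with
$\Map_d$ replaced by the projective space of all $E$-valued binary
forms $F$ of degree $d$. Since $B_i(0)=0$, only forms with
$F(z_i)\ne0$ contribute. Such a form is the product of a map and a
scalar form which does not vanish at any $z_i$. By inclusion and
exclusion, these scalar forms of degree $j$, taken up to a factor,
have class $\zeta_{n,j}$. Hence
\begin{equation} \label{Mobius}
  \sum_d \la B\ra'_d\,q^d = \zeta_n(q) \sum_d \la B\ra^\circ_d\,q^d .
\end{equation}

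If $1\le n\le d+1$, the values $F(z_i)$ may be prescribed
independently, so $\la B\ra'_d=0$. For $d\ge1$ and classes of mean
zero, \eqref{Mobius} then gives
\begin{equation} \label{small}
  \la B_1\ra^\circ_d=0 , \qquad \la B_1,B_2\ra^\circ_d=-(B_1,B_2) .
\end{equation}

\begin{proposition} \label{quasimap}
  For $n\ge3$ and all $d\ge0$, with $B_i$ and $D$ as in Theorem
  \ref{open},
  \begin{equation*}
    \la B\ra'_d \equiv_D \nu_n\,\zeta_{n,d}\,(B_1,\dots,B_n) +
    \nu_n\,\L^{-(r+1)(n-1-d)}\zeta_{n,n-2-d}\,
    (\widehat B_1,\dots,\widehat B_n) .
  \end{equation*}
\end{proposition}
\begin{proof}
  Suppose first that $d\ge n-1$. The left side and the last term
  vanish. By Corollary \ref{meanzero}, applied to the small diagonal,
  the remaining term has weight at most $2(n-3)+2d+r+\sum(b_i-r)$.
  This is at most $D$, since $n-3\le(r-1)d$.

  Now let $k=d+1$ and $l=n-k\ge1$. By Lagrange interpolation, there
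  are linear coordinates $x_1,\dots,x_k\in E$ on the space of forms
  $F$ such that $F(w_i)$ is a nonzero multiple of $x_i$, and $F(w_j)$
  is a nonzero multiple of $\sum_ix_i/[ij]$. Thus
  \begin{equation} \label{Lagrange}
    \la B\ra'_d = \frac{1}{\L-1} \Serre \int_{\CM_{0,n}}
    \int_{(E\setminus0)^k} \prod_iB_i(x_i) \prod_j
    B_j\Bigl(\sum_i\frac{x_i}{[ij]}\Bigr) .
  \end{equation}
  Insert \eqref{inversion} for each $B_j$, and combine the $l$ factors
  $\eps$ by means of \eqref{mult}. Then substitute $\lambda_ix_i$ for
  $x_i$ and average over $\lambda$. With
  $X=(E\setminus0)^k\times(E^*\setminus0)^l$, we obtain
  \begin{equation} \label{bilinear}
    \la B\ra'_d = \frac{\L^{-(r+1)l}}{(\L-1)^n} \Serre \int_X
    \Theta(m) \prod_iB_i(x_i) \prod_j\widehat B_j(\xi_j) , \qquad
    m_{ij}=\xi_jx_i .
  \end{equation}

  Call a locally closed subset of $X$ \emph{negligible} if the
  restriction of $\Theta(m)$ to it has weight at most $(r+1)n+2n-4$.
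  Push this restriction forward to $P^k\times(P^\vee)^l$, and apply
  \eqref{trivial}, \eqref{Fourier} and Corollary \ref{meanzero}. We
  find that a negligible subset contributes to \eqref{bilinear} a term
  of weight at most
  \begin{equation*}
    -2(r+1)l-2n + \bigl( (r+1)n+2n-4 \bigr) + n + (r+1)l +
    \sum_{i=1}^n(b_i-r) = D .
  \end{equation*}

  The locus in $E^k\times(E^*)^l$ where $m$ has rank $\rho\ge2$ maps
  equivariantly to $\Sigma_\rho$, which is homogeneous under
  $\GL_k\times\GL_l$. The fibres therefore have dimension at most
  $(r+1)n-\dim\Sigma_\rho$. By Theorem \ref{sieve} and
  \eqref{trivial}, its intersection with $X$ is negligible.

  Stratify the rest of $X$ by the rank $\rho\in\{0,1\}$ of $m$, the
  numbers $\alpha$ and $\beta$ of nonzero rows and columns, and the
  dimensions $a$ and $b$ of the spans of the $x_i$ and of the $\xi_j$.
  A nonempty stratum satisfies $a+b\le r+1+\rho$, and has codimension
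  \begin{equation*}
    c = (r+1-a)(k-a) + (r+1-b)(l-b) + (a-\rho)(b-\rho) +
    \rho\,(n-\alpha-\beta) .
  \end{equation*}
  By Lemma \ref{rank1}, it is negligible if $c\ge2n-4-\alpha-\beta$.
  This holds in the following cases.
  \begin{itemize}
  \item If $a,b\ge2$ and $\rho=0$, then
    \begin{equation*}
      c\ge2(k-a)+2(l-b)+ab=2n-4+(a-2)(b-2) .
    \end{equation*}
  \item If $a,b\ge2$ and $\rho=1$, then
    \begin{equation*}
      c+\alpha+\beta \ge (k-a)+(l-b)+(a-1)(b-1)+n = 2n-3+(a-2)(b-2) .
    \end{equation*}
  \item If $a=b=1$, then $c\ge r(n-2)\ge2n-4$.
  \end{itemize}
  Up to weight $D$, the right side of \eqref{bilinear} is thus the sum
  of the contributions of the loci $a=1$ and $b=1$.

  The passage from \eqref{Lagrange} to \eqref{bilinear} is valid over
  any subvariety of $P^k$. So the locus $a=1$ contributes the part of
  \eqref{Lagrange} in which the $x_i$ are proportional, that is, in
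  which $F$ is a scalar form times a constant vector. This part equals
  $\nu_n\zeta_{n,d}(B_1,\dots,B_n)$.

  Finally, by \eqref{inversion}, the Fourier transform of $\widehat
  B_i$ is $\L^{r+1}B_i$, and the definition of $\Theta$ is symmetric
  in rows and columns. Hence the right side of \eqref{bilinear} is
  $\L^{-(r+1)l}$ times the same expression for the space $P^\vee$, the
  classes $\widehat B_i$ and the degree $l-1=n-2-d$. This symmetry
  exchanges $a$ and $b$, so the locus $b=1$ contributes the second
  term of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
  Divide \eqref{Mobius} by $\zeta_n(q)$ and apply Proposition
  \ref{quasimap}. The first terms sum to a constant multiple of
  $\zeta_n(q)$, and so contribute only in degree $0$. The second terms
  give $c_{n,d}$. The series $1/\zeta_n(q)$ has constant term $1$ and
  coefficients of weight at most $2$, while $D$ increases by $r+1$
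  with each degree. Hence the errors have weight at most $D$.
\end{proof}

Let $Y_i$ be a variety finite over $P$, and put
\begin{equation*}
  \pi_i=\frac{\Serre(Y_i)}{\Serre(P)} , \qquad
  B_i=Y_i-\frac{[Y_i]}{[P]} \in K(P) .
\end{equation*}
Then $B_i$ has mean zero and $\wt B_i\le\dim Y_i$. Write $B_I$ for the
list of the $B_i$ with $i\in I$. Forgetting a point with no condition
gives $\la A_1,\dots,A_j,1\ra^\circ_d=(\L+1-j)\la
A_1,\dots,A_j\ra^\circ_d$. Therefore
\begin{equation} \label{expand}
  \la Y_1,\dots,Y_n\ra^\circ_d = \sum_{I\subset\{1,\dots,n\}}
  \frac{\nu_n}{\nu_{|I|}} \, \la B_I\ra^\circ_d \prod_{i\notin I}\pi_i .
\end{equation}

\begin{corollary} \label{equidistribution}
  If $d\ge1$ and the $Y_i$ are subvarieties of positive codimension,
  then
  \begin{equation*}
    \Serre(Z_d(Y_1,\dots,Y_n)) \equiv_D \Serre(\CM_{0,n}(r,d))
    \prod_i\pi_i + \nu_n \sum_{|I|\ge3} c_{|I|,d}\,(\widehat B_I)
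    \prod_{i\notin I}\pi_i .
  \end{equation*}
  If the $Y_i$ are points, the second term has weight at most $D+r-3$.
  In particular, \eqref{points} holds for $r=2$ and $r=3$.
\end{corollary}
\begin{proof}
  Apply Theorem \ref{open} to the terms of \eqref{expand} with
  $|I|\ge3$, and \eqref{small} and Lemma \ref{mixing} to those with
  $|I|=1,2$. An index $i\notin I$ contributes a factor of weight
  $2(1+\dim Y_i-r)$. This is at most its contribution $1+\dim Y_i-r$
  to $D$, so all the errors have weight at most $D$.

  If $Y_i$ is a point, then $\widehat B_i=\L H_i-1+[P]^{-1}$, where
  $H_i\subset P^\vee$ is a hyperplane. Expanding the product, we see
  that $(\widehat B_I)$ has weight at most $2r$. The summand of index
  $j\le d$ in the definition of $c_{|I|,d}$ thus gives a term of
  weight at most
  \begin{equation*}
    2n-8-2r\delta+2(d-j) , \qquad \delta=n-2-j\ge0 .
  \end{equation*}
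  On the other hand, $D=2n-r-5-(r+1)\delta+(r+1)(d-j)$.
\end{proof}

The second term is needed for $r\ge4$. For cubics through five points
of $\P^4$, we have $D=1$, but $Z_3$ is empty. The two terms of the
corollary then begin with $\L$ and $-\L$.

\section{Euler characteristics} \label{sec:euler}

In this section, we work on the moduli stack, which is nonsingular
with normal crossings boundary \cite{FP}. Let $\CT^{\log}$ be its
logarithmic tangent bundle. For $\gamma_i\in H^*(P,\Q)$, put
\begin{equation*}
  I_d(\gamma_1,\dots,\gamma_n) = \deg \Bigl( c(\CT^{\log})
  \prod_i\ev_i^*\gamma_i \Bigr) .
\end{equation*}
The fibre product defining $\Zbar_d$ is transverse on every stratum.
By the logarithmic Gauss--Bonnet theorem, and with the notation
\eqref{gamma}, $I_d(\gamma(Y_1),\dots,\gamma(Y_n))$ is the orbifold
Euler characteristic of $Z_d(Y_1,\dots,Y_n)$. For $n\ge3$, the points
of $Z_d$ have no automorphisms, so it is the ordinary Euler
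characteristic.

\begin{proposition} \label{Euler}
  The numbers $I_d(\gamma_1,\dots,\gamma_n)$ with $n\ge2$ are
  determined by the following equations, in which $n\ge3$ and $d\ge1$:
  \begin{align*}
    I_0(\gamma_1,\dots,\gamma_n) &=
    (-1)^{n-3}(n-3)!\,\chi(\gamma_1\cdots\gamma_n) , \\
    d\,I_d(\gamma_1,\gamma_2) &= \chi(\gamma_1)\chi(\gamma_2) -
    \chi(\gamma_1\gamma_2) , \\
    I_d(1,\gamma_2,\dots,\gamma_n) &= (3-n)\,I_d(\gamma_2,\dots,\gamma_n) , \\
    I_d(h\gamma_1,\gamma_2,\dots,\gamma_n) + J_1 &=
    I_d(\gamma_1,h\gamma_2,\dots,\gamma_n) + J_2 .
  \end{align*}
  Here, with $A$ running over the subsets of $\{1,\dots,n\}$ such that
  $A\cap\{1,2,3\}=\{i\}$,
  \begin{equation*}
    J_i = \sum_A \sum_{j=1}^d \sum_{a=0}^r j\,I_j(\gamma_A,h^a) \,
    I_{d-j}\Bigl( \frac{h^{r-a}}{(1+h)^{r+1}} , \gamma_{A^c} \Bigr) .
  \end{equation*}
\end{proposition}
\begin{proof}
  The classes $\gamma(Y)$ span $H^*(P,\Q)$, so the first three
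  equations may be checked on orbifold Euler characteristics. The
  first and third are then clear. For the second, a maximal torus
  fixing $x,x'\in P$ acts on the fibre of $\CM_{0,2}(r,d)$ over
  $(x,x')$. If $x=x'$, it has no fixed point. Otherwise it has one,
  the $d$-fold cover of the line through $x$ and $x'$ totally ramified
  at the marked points, which has $d$ automorphisms.

  Let $\Delta_i$ be the sum of the boundary divisors which separate
  the $i$th marked point from the other two of the first three, each
  multiplied by the degree on the side of $i$. The relations of Lee
  and Pandharipande \cite{LP} give
  $\ev_1^*h+\Delta_1=\ev_2^*h+\Delta_2$. Each of these divisors is a
  fibre product over $P$ of two moduli stacks, and the restriction of
  $c(\CT^{\log})$ to it is the product of the corresponding classes of
  the two factors, divided by $c(\CT_P)$. This gives the last
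  equation.

  Each factor in $J_i$ has a smaller value of $d+n$. So the last
  equation allows us to remove all powers of $h$ from $\gamma_1$, and
  then the third applies.
\end{proof}

In the same way, transversality expresses the $\chi_y$-genus as a
holomorphic Euler characteristic on the moduli stack:
\begin{equation} \label{chiy}
  \Serre(\Zbar_d(Y_1,\dots,Y_n))\big|_{u=y,\,v=1} = \chi\Bigl(
  \Mbar_{0,n}(r,d) , \ \lambda(\Mbar_{0,n}(r,d)) \prod_i
  \ev_i^*\frac{\DR(Y_i)}{\lambda(P)} \Bigr) .
\end{equation}
This is a twisted $K$-theoretic Gromov--Witten invariant of $P$. It
may be evaluated by the Riemann--Roch theorem for stacks \cite{Toen}
and torus localization \cite{Kontsevich}. We give no new formula for
it, and it is not needed for the Betti numbers.

\section{The recursion}

Components without marked points are accounted for by the series
\begin{equation*}
  W = 1+\sum_{d\ge1} q^d\,\frac{\Serre(\Mbar_{0,1}(r,d))}{\Serre(P)}
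  = \prod_{d,j} (1-\L^jq^d)^{-w_{d,j}} ,
\end{equation*}
which is calculated in \cite{GP}. By the formula for configuration
spaces in the same paper, the finite subsets of $\P^1$ labelled by
points of a graded variety with Serre characteristic $W-1$ have
generating function
\begin{equation*}
  \Phi = W \prod_{d,j} (1-\L^{j+1}q^d)^{-w_{d,j}} .
\end{equation*}
For $n\ge2$, define
\begin{equation*}
  \sum_d \la A_1,\dots,A_n\ra^+_d\,q^d = \Phi\,W^{-n}
  \sum_d \la A_1,\dots,A_n\ra^\circ_d\,q^d .
\end{equation*}

Let $\Gamma_n(d)$ be the finite set of trees with $n$ labelled leaves
and with degrees $d(p)\ge0$ at the vertices, adding up to $d$, in
which every vertex has valence at least $2$, and at least $3$ if its
degree is $0$. These trees have no automorphisms. A \emph{colouring}
$a$ assigns an index $a(f)\in\{0,\dots,2r\}$ to each flag $f$ which
belongs to an edge. We put $A_f=\TT_{a(f)}$ for such a flag, and
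$A_f=Y_i$ if $f$ is the $i$th leaf.

\begin{proposition} \label{trees}
  For $n\ge2$ and $(n,d)\ne(2,0)$,
  \begin{equation*}
    \Serre(\Zbar_d(Y_1,\dots,Y_n)) = \sum_{T\in\Gamma_n(d)} \ \sum_a \
    \prod_{\text{\rm edges }\{f,f'\}} \eta^{a(f)a(f')}
    \prod_{\text{\rm vertices }p} \la A_f : f\in p \ra^+_{d(p)} .
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $Z^+_d\subset\Zbar_d$ be the locus where all the marked points
  lie on one component. Parametrize this component by $\P^1$. The rest
  of the curve is a set of one-pointed stable maps, attached at
  distinct points of $\P^1\setminus\{z_1,\dots,z_n\}$. The evaluation
  maps $\Mbar_{0,1}(r,j)\to P$ are Zariski locally trivial. After
  stratifying, we may therefore regard these data as a finite subset
  labelled by points of a fixed graded variety with Serre
  characteristic $W-1$. A labelled subset of $\P^1$ consists of a
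  labelled subset of $\{z_1,\dots,z_n\}$ and one of its complement, so
  the data have the constant class $\Phi W^{-n}$ over
  $\Map\times\FF(\P^1,n)$. By stability, $\PGL_2$ acts with finite
  stabilizers. Hence $\Serre(Z_d^+)=\la Y_1,\dots,Y_n\ra_d^+$.

  For an arbitrary stable map, take the dual tree of the smallest
  connected subcurve containing the marked points. Add the degree of
  each remaining branch to that of the vertex at which it is attached.
  We obtain a tree in $\Gamma_n(d)$, and the maps with a given tree
  form a fibre product of spaces $Z^+$, with one copy of $P$ for each
  edge.

  Cutting an edge presents this stratum as $X\times_PX'$, where $X$
  and $X'$ depend on disjoint sets of the $g_i$. If we multiply all
  those belonging to $X'$ by a general $g$, the tuple $(g_i)$ remains
  general and $X'$ becomes $gX'$. So the stratum has Serre
  characteristic $(X,X')$. Apply Theorem \ref{diagonal}, and use
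  induction on the number of edges.
\end{proof}

For a rational function $R(u,v)$, let $R_{>D}$ be the sum of the terms
of weight greater than $D$ in its expansion in homogeneous functions
of decreasing weight.

\begin{theorem} \label{main}
  Let $Y_1,\dots,Y_n$ be connected nonsingular projective varieties
  finite over $P=\P^r$, with $r\ge2$, $n\ge3$ and $d\ge1$. Let
  $\partial$ be the right side of Proposition \ref{trees} minus its
  term $\la Y_1,\dots,Y_n\ra_d^\circ$, and put
  \begin{equation*}
    H(u,v) = \Bigl( \partial + \nu_n\,c_{n,d}\,
    (\widehat B_1,\dots,\widehat B_n) + \sum_{|I|<n}
    \frac{\nu_n}{\nu_{|I|}}\,\la B_I\ra^\circ_d \prod_{i\notin I}\pi_i
    \Bigr)_{>D} .
  \end{equation*}
  Then
  \begin{align*}
    \Serre(\Zbar_d(Y_1,\dots,Y_n)) &= H(u,v) + H_0(u,v) +
    (uv)^DH(u^{-1},v^{-1}) , \\
    \la Y_1,\dots,Y_n\ra_d^\circ &= \Serre(\Zbar_d(Y_1,\dots,Y_n))-\partial ,
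  \end{align*}
  where $H_0$ is the unique homogeneous polynomial of degree $D$ for
  which \eqref{chiy} holds. These equations determine all the Hodge
  numbers of $\Zbar_d(Y_1,\dots,Y_n)$, by induction on $d+n$, from the
  polynomials $(Y_i,\TT_a)$ and the characteristic numbers
  \eqref{chiy}.

  On setting $u=v$, the term $H_0$ is determined instead by
  \begin{equation*}
    \la Y_1,\dots,Y_n\ra_d^\circ\big|_{u=v=1} =
    I_d(\gamma(Y_1),\dots,\gamma(Y_n)) .
  \end{equation*}
  Together with Proposition \ref{Euler}, the equations thus determine
  all the Betti numbers of $\Zbar_d(Y_1,\dots,Y_n)$ from those of the
  varieties $Y_i\times_Pg\TT_a$.
\end{theorem}
\begin{proof}
  By Proposition \ref{trees}, formula \eqref{expand} and Theorem
  \ref{open}, we have $H=\Serre(\Zbar_d)_{>D}$. Since $\Zbar_d$ is
  projective with quotient singularities, $H^j(\Zbar_d,\Q)$ is pure of
  weight $j$, and Poincar\'e duality holds. This gives the terms of
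  weight less than $D$. The term of weight $D$ is determined by its
  value at $v=1$, or, if $u=v$, by its value at $u=v=1$.

  We check that the induction closes, allowing as arguments any of the
  $Y_i$ and $\TT_a$. A vertex of a tree in $\Gamma_n(d)$ has valence
  at most $n$ and degree at most $d$. If both bounds are attained, any
  other vertex would have valence $2$ and degree $0$, so there is
  none. Thus $\partial$ involves only brackets with smaller $d+n$. The
  brackets $\la B_I\ra_d^\circ$ with $|I|<n$ are linear combinations
  of such brackets, since $P$ is one of the $\TT_a$. The term
  $(\widehat B_1,\dots,\widehat B_n)$ was determined in Section~3.

  The initial cases are $d=0$, where $\la
  A_1,\dots,A_n\ra_0^\circ=\nu_n(A_1,\dots,A_n)$, and $n\le2$, where
  \eqref{small} and \eqref{expand} apply. The only denominators which
  occur are $\det\eta$ and polynomials in $\L$, so we may set $u=v$
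  throughout. Finally, $\gamma(Y_i)$ is determined by the Euler
  characteristics of the general linear sections of $Y_i$.
\end{proof}

The cases left out of the theorem need no induction. For $d=0$ or
$n=2$, we insert the initial values into Proposition \ref{trees}. For
$n\le1$, homogeneity gives
$\Serre(\Zbar_d)=\Serre(\Mbar_{0,n}(r,d))\prod_i\pi_i$.

\appendix

\section{Rational plane curves through general points}

Let $r=2$, and let $\Zbar_{d,n}$ be the space of stable maps of degree
$d\ge1$ through $n$ general points, of dimension $D=3d-1-n$. For its
open stratum, \eqref{points} reads
\begin{equation} \label{plane}
  \Serre(Z_{d,n}) \equiv_D
  \frac{\L^{3d-3}\,(\L+1)\L\cdots(\L+2-n)}{(\L^2+\L+1)^{n-1}}
  = \L^D + \Bigl(1-\binom n2\Bigr)\L^{D-1} + \cdots .
\end{equation}
Let $N_d=1,1,12,620,\dots$ be Kontsevich's numbers, and let
$g_d=0,0,3,725,\dots$ be the genus of the curve $\Zbar_{d,3d-2}$
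\cite{Pa}. Put $N(d,n)=1$, $N_d$ or $0$, according as $n<3d-1$,
$n=3d-1$ or $n>3d-1$.

\begin{proposition}
  Let $n\ge1$. If $D\ge3$, then
  \begin{equation*}
    b_2(\Zbar_{d,n}) = 1-\binom n2 + \frac12 \sum_{j=1}^{d-1}
    \sum_{k=0}^n \binom nk N(j,k)\,N(d-j,n-k) .
  \end{equation*}
  If $D\ge4$, then
  \begin{equation*}
    b_3(\Zbar_{d,n}) = 2\sum_{j=1}^{d-1} \binom{n}{3j-2}\,g_j .
  \end{equation*}
\end{proposition}
\begin{proof}
  By \eqref{plane}, $b_0(\Zbar_{j,k})=N(j,k)$, and
  $b_1(\Zbar_{j,k})=0$ unless $k=3j-2$. By duality, we must find the
  terms of weights $2D-2$ and $2D-3$ in $\Serre(\Zbar_{d,n})$. They
  come from the open stratum and the boundary divisors. A splitting of
  the degree and the points gives the divisor $\CC_1\times_P\CC_2$,
  where $\CC_i$ is the universal curve over some $\Zbar_{j,k}$ of
  dimension $D_i$, and $D_1+D_2=D-1$. We claim that
  \begin{equation*}
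    \Serre(\CC_1\times_P\CC_2) \equiv_{2D-4}
    \Serre(\CC_1)\Serre(\CC_2)/\Serre(P) .
  \end{equation*}

  If $D_i\ge1$, then $\CC_i$ is irreducible and dominates $P$. Its
  fibres have dimension $D_i-1$, except for finitely many of dimension
  $D_i$, so $\wt\CC_i\le2D_i$ in $K(P)$. If $D_1,D_2\ge1$, the claim
  now follows from Lemma \ref{mixing}. If $D_1=0$, then $\wt\CC_1\le1$
  and $D_2\ge2$. The general fibre of $\CC_2\to P$ is irreducible, so
  the part of $\CC_2$ of weight $2D_2$ is a constant plus a class of
  finite support. For these two classes, the congruence is immediate,
  and Lemma \ref{mixing} applies to the rest.

  A universal curve of genus $0$ has the same $b_0$ and $b_1$ as its
  base. Summing over the splittings and adding \eqref{plane}, we
  obtain both formulas.
\end{proof}

The table lists these Betti numbers for the first few threefolds and
fourfolds.

\begin{equation*}
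\begin{tabular}{|c|c|c||c|c|c|} \hline
  & \multicolumn{2}{c||}{$D=3$} & \multicolumn{3}{c|}{$D=4$} \\ \hline
  $d$ & $n$ & $b_2$ & $n$ & $b_2$ & $b_3$ \\ \hline
  $2$ & $2$ & $2$ & $1$ & $2$ & $0$ \\
  $3$ & $5$ & $7$ & $4$ & $6$ & $0$ \\
  $4$ & $8$ & $112$ & $7$ & $65$ & $6$ \\
  $5$ & $11$ & $3404$ & $10$ & $1134$ & $2170$ \\ \hline
\end{tabular}
\end{equation*}

As a check, the rational cubics through five points are the singular
hyperplane sections of a quartic del Pezzo surface. The threefold
$\Zbar_{3,5}$ is the normalization of its dual variety, which is a
$\P^1$-bundle over the surface and has $b_2=7$.

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne,
  \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Bruns} W. Bruns, \emph{The Eisenbud--Evans generalized
    principal ideal theorem and determinantal ideals}, Proc. Amer.
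  Math. Soc. \textbf{83} (1981), 19--24.

\bibitem{Brylinski} J.-L. Brylinski, \emph{Transformations canoniques,
    dualit\'e projective, th\'eorie de Lefschetz, transformations de
    Fourier et sommes trigonom\'etriques}, Ast\'erisque
  \textbf{140--141} (1986).

\bibitem{BM} A. Buch and L. Mihalcea, \emph{Quantum $K$-theory of
    Grassmannians}, Duke Math. J. \textbf{156} (2011), 501--538.

\bibitem{DK} V. Danilov and A. Khovanskii, \emph{Newton polyhedra and
    an algorithm for computing Hodge--Deligne numbers}, Math. USSR
  Izv. \textbf{29} (1987), 279--298.

\bibitem{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry
    of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its
    applications in algebraic geometry}, Lecture Notes in Math.
  \textbf{862}, Springer, 1981, 26--92.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable
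    maps and quantum cohomology}, arXiv:alg-geom/9608011.

\bibitem{GP} E. Getzler and R. Pandharipande, \emph{The Betti numbers
    of $\Mbar_{0,n}(r,d)$}, J. Algebraic Geom. \textbf{15} (2006),
  709--732.

\bibitem{GT} A. Givental and V. Tonita, \emph{The
    Hirzebruch--Riemann--Roch theorem in true genus-0 quantum
    $K$-theory}, arXiv:1106.3136.

\bibitem{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et
    majoration de sommes exponentielles}, Publ. Math. IH\'ES
  \textbf{62} (1985).

\bibitem{Kontsevich} M. Kontsevich, \emph{Enumeration of rational
    curves via torus actions}, in: The moduli space of curves, Progr.
  Math. \textbf{129}, Birkh\"auser, 1995, 335--368.

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten
    classes, quantum cohomology, and enumerative geometry}, Comm.
  Math. Phys. \textbf{164} (1994), 525--562.

\bibitem{Laumon} G. Laumon, \emph{Transformation de Fourier
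    homog\`ene}, Bull. Soc. Math. France \textbf{131} (2003),
  527--551.

\bibitem{LP} Y.-P. Lee and R. Pandharipande, \emph{A reconstruction
    theorem in quantum cohomology and quantum $K$-theory}, Amer. J.
  Math. \textbf{126} (2004), 1367--1379.

\bibitem{Manin} Yu. Manin, \emph{Stable maps of genus zero to flag
    spaces}, arXiv:math/9801005.

\bibitem{Pa} R. Pandharipande, \emph{The canonical class of
    $\overline{M}_{0,n}(\P^r,d)$ and enumerative geometry},
  arXiv:alg-geom/9509004.

\bibitem{Saito1} M. Saito, \emph{Modules de Hodge polarisables}, Publ.
  RIMS \textbf{24} (1988), 849--995.

\bibitem{Saito2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS
  \textbf{26} (1990), 221--333.

\bibitem{Schnell} C. Schnell, \emph{On Saito's vanishing theorem},
  Math. Res. Lett. \textbf{23} (2016), 499--527.

\bibitem{Schurmann} J. Sch\"urmann, \emph{Characteristic classes of
    mixed Hodge modules}, arXiv:0907.0584.

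\bibitem{Song} T. D. Song, \emph{Topology of the Vakil--Zinger moduli
    space}, arXiv:2602.16103.

\bibitem{Toen} B. To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour
    les champs de Deligne--Mumford}, $K$-Theory \textbf{18} (1999),
  33--76.

\end{thebibliography}

\end{document}
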